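\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\vol}{vol}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Rmin}{R_{\min}}
\newcommand{\Rmax}{R_{\max}}
\newcommand{\wt}{\widetilde}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Estimating the reach of a manifold from above}
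\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the convergence rates of Berenfeld, Harvey, Hoffmann and Shankar for estimating the reach of a $d$-dimensional $\cC^k$ submanifold from $n$ random points. Beyond calculus, the proof uses only Federer's formula for the reach. The estimator evaluates that formula on polynomial patches which fit the data, and it never falls below the true reach. Its expected loss is $O(n^{-(k-2)/d})$ for every $k\geq 3$. This matches the minimax lower bound, with no logarithmic factor.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
The reach $R=R(\M)$ of a submanifold $\M\subseteq\RR^D$, introduced by Federer \cite{Fed}, is the supremum of the $\delta$ such that every point within distance $\delta$ of $\M$ has a unique nearest point on $\M$. Many guarantees in geometric inference are stated in terms of it, so it is natural to ask how well it can be recovered from a sample.

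Aamari, Kim et al.\ \cite{AKC} obtained the first rates, by evaluating a formula of Federer at pairs of sample points whose tangent spaces are known. Berenfeld, Harvey, Hoffmann and Shankar \cite[Theorem 1]{BHHS} treated $\cC^k$ models in which only the points are observed. For large $n$ they bounded the expected loss by
\begin{equation}\label{eq:old}
C\Big(\frac{\log n}{n-1}\Big)^{1/d}\quad\text{if }k=3,
\qquad
C\Big(\frac{\log n}{n-1}\Big)^{k/(2d)}\quad\text{if }k\geq4,
\end{equation}
and they proved a lower bound of order $n^{-(k-2)/d}$. Aamari, Berenfeld and Levrard \cite{ABL} later improved \eqref{eq:old} to $C(\log n/n)^{(k-2)/d}$. They also obtained a faster rate on submodels where the reach comes from a bottleneck, a question not considered here.

The proofs in \cite{BHHS} and \cite{ABL} both rest on two substantial results: the analysis of the manifold estimator of Aamari and Levrard \cite{AL}, and the theorem of \cite{AKC} that the reach is realized by curvature or by a bottleneck. Each then builds one estimator for curvature and another for bottlenecks. In \cite{BHHS} this requires an expansion of the convexity defect function at zero and a study of its jump at a bottleneck. In \cite{ABL} it requires uniform curvature estimates, an estimator of the geodesic distance, and a stability theory for the spherical distortion radius. The proof below needs none of these ingredients.

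\subsection{Main results}
We work in the model $\cP^k$ of \cite{BHHS}, recalled in Definition \ref{def:model}. Its parameters are a lower bound $\Rmin$ on the reach, derivative bounds $\mathbf L$, and density bounds $f_{\min},f_{\max}$. The data are independent points $X_1,\dots,X_n$ with law $P\in\cP^k$, and $R$ is the reach of the support of $P$.

\begin{mainthm}\label{main1}
Let $k\geq3$ and $n\geq1$. The estimator $\widehat R$ of Definition \ref{def:est} satisfies $\widehat R\geq R$ almost surely, and
\[
\sup_{P\in\cP^k}\E_{P^{\otimes n}}\big[|\widehat R-R|\big]\leq C\,n^{-(k-2)/d},
\]
where $C$ depends only on $d$, $k$, $\Rmin$, $\mathbf L$ and $f_{\min}$.
\end{mainthm}

This contains \eqref{eq:old}, because $k-2=1$ for $k=3$ and $k-2\geq k/2$ for $k\geq4$. To our knowledge the bound without a logarithm is new. It is sharp by the following result, which is \cite[Theorem 2]{BHHS} and for which we also include a proof.

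\begin{mainthm}\label{main2}
Let $k\geq3$. Suppose that $1/f_{\min}$, $f_{\max}$ and the entries of $\mathbf L$ are large enough in terms of $d$, $k$ and $\Rmin$. Then every estimator $T=T(X_1,\dots,X_n)$ satisfies
\[
\sup_{P\in\cP^k}\E_{P^{\otimes n}}\big[|T-R|\big]\geq c\,n^{-(k-2)/d},
\]
where $c>0$ depends only on $d$, $k$ and $\Rmin$.
\end{mainthm}

The idea behind Theorem \ref{main1} is as follows. Federer's formula expresses $1/R$ as the supremum of a quotient over pairs of points of $\M$. Any polynomial patch of size $h$ that fits the data is close to $\M$, along with its first two derivatives. Hence any quotient computed on such patches is a lower bound for $1/R$ once a margin of order $h^{k-2}$ is subtracted. We take the best of these lower bounds. For it to be accurate, the sample only has to be dense near \emph{one} pair of points which almost attains the supremum. We therefore never reconstruct or cover $\M$, and no logarithm appears.

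Several ideas are borrowed. Overestimating the reach through Federer's formula, and then working near an extremal pair, is the strategy of \cite{AKC}. Cotsakis \cite{Cot} also gives guaranteed upper bounds for the reach. Polynomial patches are central to \cite{AL,ABL}, and comparing all bandwidths up to error margins is in the spirit of Lepski's method \cite{Lep}. As in \cite{BHHS}, the estimator uses constants determined by the model. It is a supremum over finitely many real parameters, but we make no claim that it can be computed quickly.

\subsection{Organization of the paper}
Section \ref{sec:frame} sets out the model and Federer's formula. Section \ref{sec:patch} contains three lemmas of calculus about patches. Section \ref{sec:approx} defines the estimator and bounds its error deterministically. Theorems \ref{main1} and \ref{main2} are proved in Sections \ref{sec:upper} and \ref{sec:lower}.

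\section{Geometrical and statistical framework}\label{sec:frame}

Fix $1\leq d<D$ and $k\geq3$. Submanifolds are $d$-dimensional, of class $\cC^k$, compact, connected and without boundary. We write $B(p,s)$ for a closed ball in $\RR^D$ and $B_s$ for the closed ball of radius $s$ about the origin of $\RR^d$. Differentials are measured in operator norm. The one result that we quote is the following.

\begin{theorem}[{Federer \cite[Theorem 4.18]{Fed}}]
For a submanifold $\M\subseteq\RR^D$,
\begin{equation}\label{eq:fed}
\frac1{R(\M)}=\sup_{p\neq q\in\M}Q_\M(p,q),
\qquad\text{where}\quad
Q_\M(p,q)=\frac{2\dist(q-p,T_p\M)}{\|q-p\|^2}.
\end{equation}
\end{theorem}

\begin{definition}[\cite{AL,BHHS}]\label{def:model}
Fix positive numbers $\Rmin$, $\mathbf L=(L_2,\dots,L_k)$ and $f_{\min}\leq f_{\max}$. A distribution $P$ belongs to $\cP^k$ if its support is a submanifold $\M$ and:
\begin{itemize}
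\item[(i)] $R(\M)\geq\Rmin$;
\item[(ii)] for each $p\in\M$ there is an injective $\cC^k$ map
\[
\psi_p\colon\{v\in T_p\M:\|v\|<1/(4L_2)\}\to\M,\qquad \psi_p(v)=p+v+N_p(v),
\]
with $N_p(0)=0$, $\dd_0N_p=0$ and $\|\dd^jN_p\|\leq L_j$ for $2\leq j\leq k$;
\item[(iii)] $P$ has a density with values in $[f_{\min},f_{\max}]$ with respect to the volume measure of $\M$.
\end{itemize}
\end{definition}

The parameter $L_2$ is called $L_\perp$ in \cite{AL,BHHS}. Until the end of Section \ref{sec:upper}, $\M$ is the support of some $P\in\cP^k$, and each $T_p\M$ is identified isometrically with $\RR^d$. All constants, including those implicit in $O(\cdot)$ and in the words ``$h$ small'', depend only on $d,k,\Rmin,\mathbf L,f_{\min}$. The positive constants $C$ and $c$ may change from line to line. Set
\[
L=\max_jL_j,\qquad r=\tfrac1{10}\min\{\Rmin,1/L_2\}.
\]
On $B_{2r}$ we have $\|\dd N_p\|\leq\frac14$, so a change of variables gives
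\begin{equation}\label{eq:mass}
P\big(\psi_p(U)\big)\geq f_{\min}(3/4)^d\vol U\qquad\text{for closed }U\subseteq B_{2r}.
\end{equation}

We need two standard facts about the model (compare \cite[Lemma 2]{AL} and \cite[Proposition 2.7]{AKC}).

\begin{lemma}\label{lem:inverse}
For each $p\in\M$ there is a $\cC^k$ map $\chi_p\colon B(p,r)\to B_{2r}$, with derivatives of orders $1,\dots,k$ bounded by a constant, such that $\|\chi_p(y)\|\leq2\|y-p\|$ and
\[
\psi_p(\chi_p(y))=y\qquad\text{for all }y\in\M\cap B(p,r).
\]
\end{lemma}

\begin{proof}
Let $\pi$ be the orthogonal projection onto $T_p\M$. The map $g(v)=v+\pi N_p(v)$ satisfies $g(0)=0$ and $\|\dd g-I\|\leq\frac14$ on $B_{2r}$. By the contraction principle and the inverse function theorem, it has a $\cC^k$ inverse $g^{-1}\colon B_r\to B_{2r}$, which is $\frac43$-Lipschitz. Differentiating $\dd(g^{-1})=(\dd g\circ g^{-1})^{-1}$ repeatedly bounds the higher derivatives. Put $\chi_p(y)=g^{-1}(\pi(y-p))$.

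Given $y\in\M\cap B(p,r)$, let $v=\chi_p(y)$, $x=\psi_p(v)$ and $w=y-x$. Then $\pi w=0$ and $\|w\|\leq4r\leq\Rmin$. Every $t\in T_x\M$ has the form $a+\dd_vN_p(a)$ with $a\in T_p\M$, so $|\langle w,t\rangle|\leq\frac14\|w\|\|a\|\leq\frac13\|w\|\|t\|$. Together with \eqref{eq:fed}, this gives
\[
\tfrac23\|w\|\leq\dist(w,T_x\M)\leq\frac{\|w\|^2}{2\Rmin}\leq\tfrac12\|w\|.
\]
Hence $w=0$.
\end{proof}

\begin{lemma}\label{lem:rmax}
Let $\mu=f_{\min}(3/4)^d\vol B_{r/2}$ and $\Rmax=3r/\mu$. Then $R\leq\Rmax$.
\end{lemma}

\begin{proof}
Let $p,q\in\M$ realize the diameter $\delta$ of $\M$. Then $q-p$ is orthogonal to $T_p\M$, so $R\leq\delta/2$ by \eqref{eq:fed}. Being connected, $\M$ has points at distances $0,3r,6r,\dots$ from $p$, at least $\delta/(3r)$ in number. The balls of radius $r$ about them are disjoint, and each has mass at least $\mu$ by \eqref{eq:mass}. Thus $\delta\leq3r/\mu$.
\end{proof}

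\section{Polynomial patches}\label{sec:patch}

\subsection{Patches that fit the data}
For a $\cC^2$ map $e$ on $B_h$, set
\[
\|e\|_h=\max_{0\leq j\leq2}\ h^j\sup_{B_h}\|\dd^je\|.
\]
We begin with a simple case of the sampling inequalities of scattered data approximation \cite{NWW}. The proof is the usual norming set argument, as in \cite{JSW}.

\begin{lemma}\label{lem:sampling}
There are closed sets $U_1,\dots,U_m\subseteq B_1$ of positive volume, depending only on $d$ and $k$, with the following property. If $e\colon B_h\to\RR^D$ is $\cC^k$ and $u_i\in hU_i$ for each $i$, then
\[
\|e\|_h\leq C\Big(\max_i\|e(u_i)\|+h^k\sup_{B_h}\|\dd^ke\|\Big).
\]
\end{lemma}

\begin{proof}
The real polynomials of degree less than $k$ on $\RR^d$ form a finite-dimensional space. So there is $\Lambda=\Lambda(d,k)$ such that $\|S\|_1\leq\Lambda\sup_{B_1}|S|$ for every such polynomial $S$. Cover $B_1$ by finitely many closed subsets $U_i$ of positive volume and diameter at most $1/(2\Lambda)$.

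By rescaling and taking inner products with unit vectors, we may assume that $h=1$ and that $e$ is real-valued. Let $\eta=\sup\|\dd^ke\|$, and let $S$ be the Taylor polynomial of $e$ at $0$ of degree $k-1$. Then $\|e-S\|_1\leq\eta$. Using the mean value inequality in the second step, we get
\[
\|e\|_1\leq\Lambda\sup_{B_1}|e|+(\Lambda+1)\eta
\leq\Lambda\max_i|e(u_i)|+\tfrac12\|e\|_1+(\Lambda+1)\eta.
\]
Subtract $\frac12\|e\|_1$ from both sides.
\end{proof}

\begin{definition}
A \emph{patch} is a polynomial map $F\colon\RR^d\to\RR^D$ of degree less than $k$ such that $\dd_0F$ preserves lengths and $\|\dd_0^jF\|\leq L$ for $j\geq2$. It \emph{fits} a set $\X\subseteq\RR^D$ \emph{at scale $h$} if each $hU_i$ contains a point $u_i$ with $\dist(F(u_i),\X)<Lh^k$.
\end{definition}

Note that the derivatives of a patch are bounded on $B_1$ by a constant.

\begin{lemma}\label{lem:lift}
There is a constant $K\geq L$ such that the following holds for $h$ small. If a patch $F$ fits a subset of $\M$ at scale $h$, then there is a $\cC^k$ map $\wt F\colon B_h\to\M$ with $\|\wt F-F\|_h\leq Kh^k$.
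\end{lemma}

\begin{proof}
Choose $u_i\in hU_i$ and $x_i\in\M$ with $\|F(u_i)-x_i\|<Lh^k$, and let $p=x_1$. The set $F(B_h)$ and all the $x_i$ lie within distance $Ch\leq r$ of $p$. By Lemma \ref{lem:inverse}, the map $\rho=\psi_p\circ\chi_p\colon B(p,r)\to\M$ has bounded derivatives up to order $k$ and fixes every $x_i$. Put $\wt F=\rho\circ F$. The chain rule gives $\|\dd^k(\wt F-F)\|\leq C$, and
\[
\|\wt F(u_i)-F(u_i)\|\leq\|\rho(F(u_i))-\rho(x_i)\|+\|x_i-F(u_i)\|\leq Ch^k.
\]
Now apply Lemma \ref{lem:sampling} to $\wt F-F$.
\end{proof}

\subsection{Federer's quotient on patches}
For maps $F,G\colon B_h\to\RR^D$ and $v\in B_h$ with $G(v)\neq F(0)$, define
\[
Q(F,G,v)=\frac{2\dist\big(G(v)-F(0),\,\im\dd_0F\big)}{\|G(v)-F(0)\|^2}.
\]
This quotient is unstable for two very close points on different patches, so we leave such pairs out.

\begin{definition}
A triple $(F,G,v)$, where $F,G$ are patches and $v\in B_h$, is \emph{admissible at scale $h$} if either
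\begin{itemize}
\item[(a)] $G=F$ and $v\neq0$, or
\item[(b)] $v=0$ and $\|G(0)-F(0)\|\geq h/2$.
\end{itemize}
\end{definition}

The next lemma is a local analogue of the stability of the reach under diffeomorphisms \cite[Theorem 4.19]{Fed}.

\begin{lemma}\label{lem:stable}
There is a constant $C_1>0$ such that the following holds for $h$ small. Let $(F,G,v)$ be admissible at scale $h$. Let $\wt F,\wt G$ be $\cC^2$ maps with $\|\wt F-F\|_h\leq Kh^k$ and $\|\wt G-G\|_h\leq Kh^k$, where $\wt G=\wt F$ in case \textup{(a)}. Then $\dd_0\wt F$ is injective, $\wt G(v)\neq\wt F(0)$, and
\[
|Q(\wt F,\wt G,v)-Q(F,G,v)|\leq C_1h^{k-2}.
\]
\end{lemma}

\begin{proof}
Write $A=\dd_0F$, $w=G(v)-F(0)$, $z=w-Av$ and $Q=Q(F,G,v)$. Define $\wt A,\wt w,\wt z,\wt Q$ in the same way from $\wt F,\wt G$. We claim that
\begin{equation}\label{eq:three}
\|z\|\leq Ch^{-1}\|w\|^2,\qquad
\|\wt z-z\|\leq Ch^{k-2}\|w\|^2,\qquad
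\|\wt w-w\|\leq Ch^{k-1}\|w\|.
\end{equation}
In case (a), Taylor's formula for $F$ and for $\wt F-F$ gives
\[
\|z\|\leq C\|v\|^2,\qquad\|\wt z-z\|\leq Kh^{k-2}\|v\|^2,\qquad\|\wt w-w\|\leq Kh^{k-1}\|v\|,
\]
and $\|w\|\geq\|v\|-\|z\|\geq\|v\|/2$ for $h$ small. In case (b) we have $z=w$, $\wt z=\wt w$, $\|\wt w-w\|\leq2Kh^k$ and $\|w\|\geq h/2$. So \eqref{eq:three} holds in both cases. In particular $\wt w\neq0$ for $h$ small.

Next, $\|\wt A-A\|\leq Kh^{k-1}\leq\frac12$, so $\|Aa\|$ and $\|\wt Aa\|$ are at least $\|a\|/2$ for every $a\in\RR^d$. The orthogonal projection of $z$ onto $\im A$ is therefore $Aa$ for some $a$ with $\|a\|\leq2\|z\|$. Comparing it with $\wt Aa$ gives
\[
\dist(z,\im\wt A)\leq\dist(z,\im A)+2Kh^{k-1}\|z\|,
\]
and the same holds with $A$ and $\wt A$ exchanged. Since $w-z\in\im A$ and $\wt w-\wt z\in\im\wt A$, we obtain
\[
\big|\dist(\wt w,\im\wt A)-\dist(w,\im A)\big|
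\leq\|\wt z-z\|+2Kh^{k-1}\|z\|\leq Ch^{k-2}\|w\|^2.
\]
With the last bound in \eqref{eq:three}, this yields $\wt Q=\big(1+O(h^{k-1})\big)\big(Q+O(h^{k-2})\big)$. The lemma follows, because $Q\leq2\|z\|/\|w\|^2\leq C/h$.
\end{proof}

\section{Approximating the reach from above}\label{sec:approx}

Fix a positive constant $h_0\leq\min\{1,r\}$ such that Lemmas \ref{lem:lift} and \ref{lem:stable} hold for all $h\leq h_0$.

\begin{definition}\label{def:est}
For $\X=\{X_1,\dots,X_n\}$, let
\[
\widehat\kappa=\sup\big\{Q(F,G,v)-C_1h^{k-2}\big\}.
\]
The supremum is over all $0<h\leq h_0$ and all triples $(F,G,v)$ admissible at scale $h$ such that $F$ and $G$ fit $\X$ at scale $h$. With the conventions $\sup\emptyset=-\infty$ and $1/\infty=0$, the estimator is
\[
\widehat R=\frac1{\max\{\widehat\kappa,\,1/\Rmax\}}.
\]
\end{definition}

For a fixed patch and scale, fitting is an open condition on $(X_1,\dots,X_n)$. Hence $\widehat\kappa$ is lower semicontinuous and $\widehat R$ is measurable.

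\begin{proposition}\label{prop:above}
If $\X\subseteq\M$, then $R\leq\widehat R\leq\Rmax$.
\end{proposition}

\begin{proof}
Take any $h$ and $(F,G,v)$ occurring in the supremum. Let $\wt F,\wt G\colon B_h\to\M$ be given by Lemma \ref{lem:lift}, with $\wt G=\wt F$ if $G=F$. By Lemma \ref{lem:stable}, $\dd_0\wt F$ is injective, so its image is the whole tangent space of $\M$ at $\wt F(0)$. The same lemma and \eqref{eq:fed} give
\[
Q(F,G,v)-C_1h^{k-2}\leq Q(\wt F,\wt G,v)=Q_\M\big(\wt F(0),\wt G(v)\big)\leq1/R.
\]
Thus $\widehat\kappa\leq1/R$, and Lemma \ref{lem:rmax} completes the proof.
\end{proof}

\begin{proposition}\label{prop:below}
Let $p\neq q$ be points of $\M$ and let $0<h\leq h_0$. If $\X$ meets each of the $2m$ sets $\psi_p(hU_i)$ and $\psi_q(hU_i)$, then
\[
1/\widehat R\geq Q_\M(p,q)-2C_1h^{k-2}.
\]
\end{proposition}

\begin{proof}
The Taylor polynomial $F_p$ of $\psi_p$ at $0$ of degree $k-1$ is a patch. It satisfies $\|\psi_p-F_p\|_h\leq Lh^k\leq Kh^k$. It also fits $\X$ at scale $h$, since $\|\psi_p-F_p\|\leq Lh^k/k!$ on $B_h$. The same is true of $F_q$.

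If $\|q-p\|<h/2$, then by Lemma \ref{lem:inverse} we have $q=\psi_p(v)$ with $0<\|v\|\leq h$. The triple $(F_p,F_p,v)$ is then admissible, and $Q(\psi_p,\psi_p,v)=Q_\M(p,q)$. If $\|q-p\|\geq h/2$, then $(F_p,F_q,0)$ is admissible, and $Q(\psi_p,\psi_q,0)=Q_\M(p,q)$. In either case, Lemma \ref{lem:stable} shows that the quotient of the admissible triple is at least $Q_\M(p,q)-C_1h^{k-2}$. Hence $1/\widehat R\geq\widehat\kappa\geq Q_\M(p,q)-2C_1h^{k-2}$.
\end{proof}

\section{Minimax rates: the upper bound}\label{sec:upper}

\begin{proof}[Proof of Theorem \ref{main1}]
By Proposition \ref{prop:above}, $R\leq\widehat R\leq\Rmax$ almost surely. Fix $0<h\leq h_0$. By \eqref{eq:fed} there are points $p\neq q$ of $\M$, not depending on the sample, with $Q_\M(p,q)\geq1/R-C_1h^{k-2}$.

By \eqref{eq:mass}, each of the $2m$ sets in Proposition \ref{prop:below} has mass at least $ch^d$. So the sample meets all of them with probability at least $1-2m\exp(-cnh^d)$. When it does,
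\[
\widehat R-R=R\widehat R\,\Big(\frac1R-\frac1{\widehat R}\Big)\leq3C_1\Rmax^2h^{k-2}.
\]
Setting $C_2=\max\{3C_1\Rmax^2,\ \Rmax h_0^{2-k}\}$, we obtain
\[
P^{\otimes n}\big(\widehat R-R>C_2h^{k-2}\big)\leq2m\exp(-cnh^d).
\]
This also holds for $h>h_0$, since the left-hand side is then zero. Integrating the tail bound gives
\[
\E_{P^{\otimes n}}\big[|\widehat R-R|\big]
\leq2mC_2(k-2)\int_0^\infty h^{k-3}\exp(-cnh^d)\,\dd h
=C\,n^{-(k-2)/d}.\qedhere
\]
\end{proof}

\section{Minimax rates: the lower bound}\label{sec:lower}

The two hypotheses, a sphere and a sphere with a small bump, come from \cite[Section 7]{BHHS}. We compare their reaches directly through \eqref{eq:fed}, and phrase Le Cam's two-point argument as a coupling. In this section constants depend only on $d$, $k$ and $\Rmin$.

\begin{proof}[Proof of Theorem \ref{main2}]
We work in $\RR^{d+1}\subseteq\RR^D$. Fix a unit vector $\nu$ and let $R_0=2\Rmin$. Let $\M_0$ be the sphere of radius $R_0$ centered at $-R_0\nu$, and let $P_0$ be its uniform distribution. Note that $Q_{\M_0}\equiv1/R_0$. Fix a smooth function $b$, supported in the unit ball, with $b(x)=-\|x\|^2$ near $0$. For $0<\gamma\leq 1$ put
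\[
\Phi(x)=x+\gamma^kb(x/\gamma)\,\nu.
\]
Then $\|\dd\Phi-I\|\leq C\gamma^{k-1}$ and $\|\dd^j\Phi\|\leq C\gamma^{k-j}$ for $2\leq j\leq k$. We take $\gamma$ below a small constant, so that $\Phi$ is a diffeomorphism. Set $\M_1=\Phi(\M_0)$, $R_1=R(\M_1)$ and $P_1=\Phi_*P_0$.

\smallskip
\noindent\emph{Step 1: both distributions lie in $\cP^k$.}
For $p,q\in\M_0$ we have $\|\Phi(q)-\Phi(p)\|\geq(1-C\gamma)\|q-p\|$. Since $T_{\Phi(p)}\M_1=\dd_p\Phi(T_p\M_0)$, Taylor's formula gives
\[
\dist\big(\Phi(q)-\Phi(p),T_{\Phi(p)}\M_1\big)\leq(1+C\gamma)\dist(q-p,T_p\M_0)+C\gamma\|q-p\|^2.
\]
Hence $1/R_1\leq1/R_0+C\gamma\leq1/\Rmin$ by \eqref{eq:fed}. This is condition (i) of Definition \ref{def:model}.

Let $\psi_p$ parametrize $\M_0$ as a graph over the ball of radius $R_0/2$ in $T_p\M_0$. Then $\Phi\circ\psi_p\circ(\dd_p\Phi|_{T_p\M_0})^{-1}$ maps the ball of radius $R_0/4$ in $T_{\Phi(p)}\M_1$ injectively into $\M_1$. It sends $0$ to $\Phi(p)$, and its differential at $0$ is the inclusion. Its derivatives of orders $2,\dots,k$ are bounded by a constant, as are those of $\psi_p$. So (ii) holds for both manifolds when $\mathbf L$ is large.

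Finally, the Jacobian of $\Phi|_{\M_0}$ lies in $[\frac12,2]$. So (iii) holds when $f_{\min}\leq1/(2\vol\M_0)$ and $f_{\max}\geq2/\vol\M_0$.

\smallskip
\noindent\emph{Step 2: the reaches differ.}
We have $0\in\M_1$ and $T_0\M_1=\nu^\perp$. Every $q\in\M_0$ satisfies $\langle q,\nu\rangle=-\|q\|^2/(2R_0)$, and $\Phi(q)=q-\gamma^{k-2}\|q\|^2\nu$ for $q$ near $0$. Letting $q\to0$ in $\M_0$, we find
\[
\frac1{R_1}\geq Q_{\M_1}(0,\Phi(q))
=\Big(\frac1{R_0}+2\gamma^{k-2}\Big)\frac{\|q\|^2}{\|\Phi(q)\|^2}
\longrightarrow\frac1{R_0}+2\gamma^{k-2}.
\]
Therefore $R_0-R_1\geq2R_0R_1\gamma^{k-2}\geq4\Rmin^2\gamma^{k-2}$.

\smallskip
\noindent\emph{Step 3: the samples often coincide.}
If $(X_i)$ is an $n$-sample from $P_0$, then $(\Phi(X_i))$ is an $n$-sample from $P_1$. The two are equal unless some $X_i$ lies in $B(0,\gamma)$, which has probability at most $Cn\gamma^d$. Take $\gamma=cn^{-1/d}$, with $c$ so small that this probability is at most $\frac12$ and Steps 1 and 2 apply. When the samples are equal, the two errors of $T$ add up to at least $R_0-R_1$. Thus
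\[
\max_{j=0,1}\E_{P_j^{\otimes n}}\big[|T-R_j|\big]\geq\tfrac14(R_0-R_1)\geq\Rmin^2c^{k-2}n^{-(k-2)/d}.\qedhere
\]
\end{proof}

\end{document}
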